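\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\def\Sch{\mathcal S}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\R{\mathcal R}
\def\B{\mathcal B}
\def\U{\mathcal U}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\cca}{cca}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\wbs}{wbs}
\DeclareMathOperator{\wu}{wu}
\DeclareMathOperator{\wus}{wus}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\tcca}{\widetilde{\operatorname{cca}}}
\newcommand{\twu}{\widetilde{\operatorname{wu}}}

\begin{document}

\title{Banach-Saks quantities under renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

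\begin{abstract}
Bendov\'a, Kalenda and Spurn\'y proved that $\sm\le\frac12\wbs\le\wus\le2\sm$ on bounded sets and asked whether the first two inequalities are equalities. We settle this question both for a given norm and up to renorming. Every space without the weak Banach-Saks property has an equivalent norm in which all triples allowed by the inequalities occur. Every separable space has an equivalent norm with $\frac12\wbs=\wus$. On the other hand, there is a separable reflexive space in which no renorming improves the estimate $\frac12\wbs\le2\sm$. We also determine all possible sets of values taken by $\bs(B_X)$ under renormings of $X$. The converse of the James-type theorem for the unit ball turns out to be true for spaces with separable dual and false for separable spaces.
\end{abstract}
\maketitle

\section{Introduction}

A Banach space has the \emph{Banach-Saks property} if one can extract a Ces\`aro convergent subsequence from every bounded sequence. It has the \emph{weak Banach-Saks property} if this is possible for weakly convergent sequences. Both properties are isomorphic invariants. The quantities by which Bendov\'a, Kalenda and Spurn\'y \cite{BKS} measure their failure depend on the norm, and this dependence is the subject of the present paper.

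We first recall these quantities. All spaces are real. For a bounded sequence $(x_k)$ put
$$\ca(x_k)=\inf_n\sup_{k,l\ge n}\|x_k-x_l\|,\qquad \cca(x_k)=\ca\Big(\frac1k\sum_{i=1}^kx_i\Big).$$
If $x_k\to x$ weakly, let $\wu(x_k)$ be the infimum of those $c>0$ for which
$$\sup_{f\in B_{X^*}}\#\{k:|f(x_k-x)|>c\}<\infty .$$
The infima of $\cca$ and $\wu$ over all subsequences are denoted by $\tcca$ and $\twu$. Let $\Sch$ be the Schreier family, consisting of $\emptyset$ and the sets $F\subset\en$ with $\#F\le\min F$. A bounded sequence \emph{generates an $\ell_1$-spreading model with $\delta>0$} if $\|\sum_{k\in F}a_kx_k\|\ge\delta\sum_{k\in F}|a_k|$ for all $F\in\Sch$ and all scalars. For a bounded set $A$ put
\begin{align*}
\bs(A)&=\sup\{\tcca(x_k):(x_k)\subset A\},\\
\wbs(A)&=\sup\{\tcca(x_k):(x_k)\subset A\text{ converges weakly}\},\\
\wus(A)&=\sup\{\twu(x_k):(x_k)\subset A\text{ converges weakly}\}.
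\end{align*}
Finally, $\sm(A)$ is the supremum of those $\delta$ for which $A$ contains a sequence $(x_k)$ with a weak limit $x$ such that $(x_k-x)$ generates an $\ell_1$-spreading model with $\delta$. Here $\sup\emptyset=0$.

The quantitative characterization of weak Banach-Saks sets in \cite[Theorem 4.1]{BKS} reads
\begin{equation}\label{BKS}
\sm(A)\le\tfrac12\wbs(A)\le\wus(A)\le2\sm(A).
\end{equation}
These numbers vanish for $A=B_X$ exactly when $X$ has the weak Banach-Saks property. The paper \cite{BKS} ends by asking whether always $\wbs(A)=2\sm(A)=2\wus(A)$. Silber \cite{Si} extended \eqref{BKS}, with the same constants, to Banach-Saks properties of higher orders.

In Section~\ref{S:sets} we show that both equalities fail and that \eqref{BKS} describes the exact range of the three quantities. The main work is to decide what can be saved by a good choice of the norm. In separable spaces the equality $\wbs=2\wus$ can always be achieved. The equality $\wbs=2\sm$ cannot, even in separable reflexive spaces, where the full factor $2$ may persist in every equivalent norm. The best constant obtainable by renorming in the last inequality of \eqref{BKS} can be any number in $[1,2]$.

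Section~\ref{S:ball} deals with the unit ball. By \cite[Theorems 5.1 and 5.2]{BKS}, $\bs(B_X)\ge1$ if $X$ is not reflexive, and $\bs(B_X)=2$ if $X$ contains $\ell_1$ or fails the weak Banach-Saks property. We find all sets of values which $\bs(B_X)$ can take under renormings of a fixed space. The closest earlier results concern the norm of $I-\pi$, where $\pi$ is the canonical projection of $X^{***}$ onto $X^*$; see \cite{Br,JW,FS,GKS}. In particular, Johnson and Wolfe \cite{JW} obtained every value in $(1,2]$ for this norm by renorming $c_0$. For the behaviour of spreading models under all equivalent norms see Odell and Schlumprecht \cite{OS}.

\section{Preliminaries}

We call a weakly null sequence $\x=(x_k)$ \emph{good} if there are a seminorm $N$ on $c_{00}$ and numbers $\delta_k\downarrow0$ such that
$$\Big|\,\Big\|\sum_{i=1}^na_ix_{k_i}\Big\|-N(a_1,\dots,a_n)\Big|\le\delta_{k_1}\sum_{i=1}^n|a_i|
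\qquad(k_1<\dots<k_n,\ n\le k_1^3).$$
By the theorem of Brunel and Sucheston \cite{BS}, every weakly null sequence has a good subsequence. This can be arranged for countably many norms at once. Subsequences and norm-null perturbations of a good sequence are good, with the same $N$. Put
$$s(\x)=\inf_{\|a\|_1=1}N(a),\qquad b(\x)=\tfrac12\inf_{p<q}N(p-q),\qquad w(\x)=\inf_pN(p).$$
Here $p,q$ are finitely supported probability vectors, and $p<q$ means that the support of $p$ precedes that of $q$. Thus $2b(\x)$ is the convex separation of the spreading model, cf.\ \cite{KPS}. The mean of $n$ consecutive shifts of a fixed $p$ is within $O(1/n)$ in $\ell_1$ of the uniform distribution on $\{1,\dots,n\}$. Hence
\begin{equation}\label{w}
w(\x)=\lim_n\frac1nN(\underbrace{1,\dots,1}_n)=\lim_n\Big\|\frac1n\sum_{k=n+1}^{2n}x_k\Big\|.
\end{equation}

We say that something holds for \emph{all remote sets} if, for each $n$, it holds for all $n$-element sets $G\subset\en$ with $\min G$ large enough. By the Hahn-Banach theorem, if $0<c<w(\x)$, then
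\begin{equation}\label{HB}
\text{for all remote sets $G$ there is $f\in B_{X^*}$ with $f(x_k)>c$ for $k\in G$.}
\end{equation}

\begin{lemma}\label{L:good}
For a bounded set $A$ we have
$$\sm(A)=\sup s(\x),\qquad \wus(A)=\sup w(\x),\qquad \tfrac12\wbs(A)\ge\sup b(\x),$$
where $\x$ runs through the good sequences having a translate in $A$. If $A$ is the set of terms of a good sequence, the suprema are attained at that sequence.
\end{lemma}

\begin{proof}
The first formula follows by passing to good subsequences and to their tails.

Let $\x$ be good. By \eqref{HB}, $\wu(\x)\ge w(\x)$. If $c>w(\x)$, there is $n$ such that any $n$ sufficiently late terms have a mean of norm less than $c$. Hence $\wu(\x)\le c$. The same applies to subsequences, so $\twu(\x)=w(\x)$, and the second formula follows.

For the third one we argue as in \cite[Lemma 4.5]{BKS}. The difference of the Ces\`aro means of orders $n^2$ and $n^3$ is within $O(1/n)$ of the difference of the means over $(n,n^2]$ and $(n^2,n^3]$. So $\cca\ge2b(\x)$ for every subsequence of $\x$.

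For the last assertion, note that a sequence of terms of $\x$ either has a constant subsequence or shares a subsequence with $\x$.
\end{proof}

The next lemma is a form of a known principle of partial unconditionality; compare \cite[Lemma 2.4.7]{AMT} and \cite{LT}. We prove the version we need.

\begin{lemma}\label{L:off}
Let $\D\subset c_0$ be pointwise compact. For finite $G\subset\en$ let $\D_G\subset\D$. Assume that $\D_{G'}\subset\D_G$ whenever $G\subset G'$, and that $\D_G\ne\emptyset$ for all remote sets $G$. Given $\ep>0$, there are $l_1<l_2<\cdots$ such that for every nonempty $F\in\Sch$ and every $Q\in\en$ some $\varphi\in\D_{\{l_p:p\in F\}}$ satisfies
$$\sum_{q\le Q,\ q\notin F}|\varphi(l_q)|<\ep .$$
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\U$ on $\en$. For $\#G=n$ choose $\psi^n_G\in\D$, belonging to $\D_G$ if this set is nonempty. Taking pointwise limits, define recursively $\psi^n_G=\lim_{i\to\U}\psi^n_{G\cup\{i\}}$ for $\#G<n$, and let $\psi=\lim_{n\to\U}\psi^n_\emptyset$. All these vectors lie in $c_0$.

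Let $\eta_p=2^{-p-1}\ep$. At stage $p$, first choose $n_p\ge p$ with $|\psi^{n_p}_\emptyset(l_q)|<\eta_q$ for $q<p$. Then choose $l_p>l_{p-1}$ such that:
\begin{itemize}
\item $|\psi(l_p)|<\eta_p$, and $\D_G\neq\emptyset$ whenever $\#G=n_p$ and $\min G\ge l_p$;
\item if $r\le p$, $G\subset\{l_1,\dots,l_{p-1}\}$ and $\#G\le n_r$, then $|\psi^{n_r}_G(l_p)|<\eta_p$;
\item if moreover $\#G<n_r$, then $|\psi^{n_r}_{G\cup\{l_p\}}(l_q)-\psi^{n_r}_G(l_q)|<\eta_p$ for $q<p$.
\end{itemize}
Let $F\in\Sch$ be nonempty, $r=\min F$ and $G=\{l_p:p\in F\}$. Then $\#G\le n_r$, and for $q\notin F$ we get
$$|\psi^{n_r}_G(l_q)|\le|\psi^{n_r}_{G\cap[1,l_q)}(l_q)|+\sum_{p>q}\eta_p<2^{-q}\ep .$$
It remains to observe that $\psi^{n_r}_G$ is in the pointwise closure of $\D_G$.
\end{proof}

\begin{lemma}\label{L:split}
A bounded sequence in a countable $\ell_2$-sum of Banach spaces has a subsequence $(x_k)$ with the following property. For each $\ep>0$ there is a finite set $J$ of coordinates such that, for all large $n$ and all signs, the part of $\frac1n\sum_{k=n+1}^{2n}\pm x_k$ outside $J$ has norm less than $\ep$.
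\end{lemma}

\begin{proof}
Let $a_k\in\ell_2$ be the sequence of norms of the coordinates of $x_k$. Pass to a subsequence for which $(a_k)$ is Ces\`aro convergent. Then $\frac1n\sum_{k=n+1}^{2n}a_k$ converges in $\ell_2$, and it dominates the signed means coordinatewise.
\end{proof}

\section{Weak Banach-Saks quantities and equivalent norms}\label{S:sets}

For a Banach space with a given norm let $\R$ be the set of all triples
$$\big(\sm(A),\tfrac12\wbs(A),\wus(A)\big),\qquad A\text{ bounded}.$$
Put
$$\Delta=\{(s,b,w):0\le s\le b\le w\le2s\},\qquad \Delta_0=\{(s,b,w)\in\Delta:b=w\}.$$
The inequalities \eqref{BKS} say that $\R\subset\Delta$.

\begin{thm}\label{T:sets}\
\begin{enumerate}
\item[(a)] Every Banach space without the weak Banach-Saks property has an equivalent norm for which $\R=\Delta$.
\item[(b)] Every separable Banach space has an equivalent norm for which $\R\subset\Delta_0$, that is, $\wbs(A)=2\wus(A)$ for all bounded sets $A$.
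\item[(c)] There is a separable reflexive space such that $\overline\R\supset\Delta_0$ for every equivalent norm. Every space containing an isomorphic copy of $C[0,\omega^\omega]$ has this property as well.
\item[(d)] For each $t\in[1,2]$ there is a separable reflexive space for which $t$ is the least constant such that, in some equivalent norm, $\wus(A)\le t\sm(A)$ for all bounded sets $A$.
\end{enumerate}
\end{thm}

Part (a) answers the question from \cite{BKS}. By (c), the improvement of \eqref{BKS} given in (b) is the best possible one for separable spaces. Separability cannot be omitted from (b), see Section~\ref{S:final}.

The three quantities are positively homogeneous, and their value on a finite union is the maximum of the values on the pieces. Hence $\R$ and $\overline\R$ are cones closed under the coordinatewise maximum $\vee$. For $(s,b,w)\in\Delta$ we have
\begin{equation}\label{gen}
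(s,b,w)=s(1,1,1)\vee\tfrac b2(1,2,2)\vee\tfrac w2(1,1,2),
\end{equation}
and the last term is not needed if $b=w$.

\begin{proof}[Proof of Theorem~\ref{T:sets}(a)]
By Lemma~\ref{L:good} there is a good sequence $\x$ in $B_X$ with $w(\x)>c$ for some $c>0$. Apply Lemma~\ref{L:off} with $\ep=c/4$ to $\D=\{(f(x_k))_k:f\in B_{X^*}\}$, where $\D_G$ is given by the functionals in \eqref{HB}. Pass to the resulting subsequence.

Let $a\in c_{00}$ and $\|a\|_\Sch=\max_{F\in\Sch}\sum_{k\in F}|a_k|$. There is $F\in\Sch$ on which $a$ has constant sign and $\sum_{k\in F}|a_k|\ge\frac12\|a\|_\Sch$. The functional provided for $F$ gives
$$\Big\|\sum a_kx_k\Big\|\ge\frac c2\|a\|_\Sch-\frac c4\|a\|_\infty\ge\frac c4\|a\|_\Sch .$$
Split $\en$ into infinite sets $M_1,M_2,M_3$. For $F,G\in\Sch$ consider the functionals sending $\sum a_kx_k$ to
\begin{gather*}
\sum_{k\in F}\pm a_k\quad(F\subset M_1),\qquad 2\sum_{k\in F}a_k\quad(F\subset M_2),\\
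2\sum_{k\in F}a_k-2\sum_{k\in G}a_k\quad(F,G\subset M_3,\ F<G).
\end{gather*}
They extend to a bounded set $\Gamma\subset X^*$. Renorm $X$ by
$$|x|=\max\Big\{\|x\|,\ \sup_{f\in\Gamma}|f(x)|\Big\}.$$
Let $A_i$ be the set of terms of a subsequence of $(x_k)_{k\in M_i}$ which is good for the new norm. We compute the three triples from Lemma~\ref{L:good} and \eqref{BKS}.

For $A_1$ we have $s=w=1$, which gives $(1,1,1)$. The set $A_2$ has $w=2$ and diameter at most $2$. So $\wbs(A_2)\le2$ and we get $(1,1,2)$. For $A_3$ we have $b\ge2$. An alternating sum of $2n$ of its terms has norm at most $2(n+1)$, so $s\le1$ and we get $(1,2,2)$. Now use \eqref{gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sets}(b)]
By the Banach-Mazur theorem it is enough to renorm $C[0,1]$. Let $P_n$ be the partial sum projections of a Schauder basis and put
$$|x|=\sup_n\big(\|P_nx\|+\|x-P_nx\|\big).$$
By Lemma~\ref{L:good} and \eqref{BKS} it suffices to show that $w(\x)\le b(\x)$ for each sequence $\x$ good for this norm. We may assume that $\x$ is a block sequence, possibly with zero terms, and that it is good for $\|\cdot\|$ too. Let $w_0$ be the value of $w(\x)$ for $\|\cdot\|$.

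Cutting between two successive convex combinations gives $b(\x)\ge w_0$. On the other hand, any $P_j$ cuts $\sum_{k=n+1}^{2n}x_k$ into two sums of consecutive terms, apart from at most one term. Given $\ep>0$, by \eqref{w} there is $C$ such that, for large $n$, a sum of $i$ of these terms has original norm at most $(w_0+\ep)i+C$. Therefore $w(\x)\le w_0$.
\end{proof}

For (c) and (d) we use a scale of spaces. The family $\Sch$ is a compact subset of $\{0,1\}^\en$, homeomorphic to $[0,\omega^\omega]$. Let $E=\{x\in C(\Sch):x(\emptyset)=0\}$ and $P_nx(T)=x(T\cap[1,n])$. The spaces $E_i=(P_i-P_{i-1})E$ form a finite-dimensional decomposition of $E$. Functions from $E_i$ vanish at $T$ unless $i\in T$. Consequently
\begin{equation}\label{shr}
\lim_i\|f|_{E_i}\|=0\qquad(f\in E^*).
\end{equation}
Put $\var(x)=\sum_i\|P_ix-P_{i-1}x\|_\infty$, so that $\var(x)\ge\|x\|_\infty$. For $0<\theta<1$ and $m\in\mathbb Z$ define an equivalent norm on $E$ by
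$$\|x\|_m=\inf_{v\in E}\big(2^{(1-\theta)m}\|x-v\|_\infty+2^{-\theta m}\var(v)\big).$$
Let $X_\theta$ be the space of those $x\in E$ for which $\|x\|=(\sum_m\|x\|_m^2)^{1/2}$ is finite.

This is a real interpolation space with exponent $2$. Such a space is reflexive whenever the inclusion between the two given spaces is weakly compact \cite{Be,DFJP}. This is the case here: by \eqref{shr} the set $\bigcup_iB_{E_i}$ is weakly compact, and its closed convex hull contains $\{\var\le1\}$. We also put $X_1=E$.

Fix $\theta\in(0,1]$ and an \emph{arbitrary} equivalent norm $|\cdot|$ on $X_\theta$. Taking $v=0$ or $v=x$ above and summing two geometric series, we find $C$ such that
\begin{equation}\label{interp}
C^{-1}\|x\|_\infty\le|x|\le C\|x\|_\infty^\theta\var(x)^{1-\theta}\qquad\text{if }\var(x)<\infty.
\end{equation}
Let $\C$ be the class of sequences $\x=(x_k)$ such that $\|x_k\|_\infty\le1$, the number $\var(\x)=\sup_k\var(x_k)$ is finite, and $x_k\in(P_{p_k}-P_{p_{k-1}})E$ for some $p_0<p_1<\cdots$. The last condition means that $x_k(T)$ depends only on $T\cap[1,p_k]$ and vanishes for $T\subset[1,p_{k-1}]$. These sequences are bounded in $X_\theta$ and pointwise null, hence weakly null.

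The key point is that their signs can be rearranged at almost no cost. All quantities in the next two lemmas refer to $|\cdot|$.

\begin{lemma}\label{L:signs}
Let $\x\in\C$ be good and $0<d<w(\x)$. There are good sequences $\y,\z\in\C$ such that
\begin{enumerate}
\item[(i)] $\var(\z)\le\var(\x)$, $w(\z)\ge d$, and $z_kz_l\ge0$ for all $k,l$;
\item[(ii)] $\var(\y)\le2\var(\x)$, $b(\y)\ge d$, and for each $T\in\Sch$ the sequence $(y_k(T))_k$ changes sign at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\var(\x)$ and choose $\ep>0$ with $d+6\ep<w(\x)$. By \eqref{interp} and Young's inequality, $|v|\le M\|v\|_\infty+\ep\var(v)/L$ for some $M$. A functional dominated by a sum of two seminorms is a sum of functionals dominated by the respective seminorms. So to every $f$ in the dual unit ball we can assign a positive measure $\nu_f$ on $\Sch$, of mass at most $M$, such that
\begin{equation}\label{meas}
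|f(v)|\le\|v\|_{L_1(\nu_f)}+\ep\var(v)/L\qquad\text{if }\var(v)<\infty.
\end{equation}

\emph{Step 1: averaging.} Fix $\eta>0$ and $r\in\en$ with $M(4\eta+4M/r)\le\ep^2$. Call a finite set $G$ admissible if there is $f$ in the dual unit ball such that $f(x_k)>d+6\ep$ for $k\in G$, and the numbers $\int x_kx_l\,d\nu_f$, for distinct $k,l\in G$, lie in an interval of length $\eta$. By \eqref{HB} and the finite Ramsey theorem, every infinite set contains admissible sets of all cardinalities. By the infinite Ramsey theorem and diagonalization we may assume that all remote sets are admissible.

Let $u_k=\frac1r\sum_{i=1}^rx_{kr+i}$. Suppose that $f$ witnesses the admissibility of a set containing the indices used in $u_k$ and $u_l$, where $k\ne l$. The coefficients of $u_k-u_l$ have sum $0$, their absolute values have sum $2$, and their squares have sum $2/r$. Subtracting one off-diagonal entry from all entries of the Gram matrix, we obtain
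$$\int(u_k-u_l)^2\,d\nu_f\le4\eta+4M/r.$$
By the Cauchy-Schwarz inequality, for all remote sets $H$ there is thus $f$ in the dual unit ball with
\begin{equation}\label{H1}
f(u_k)>d+6\ep\quad\text{and}\quad\|u_k-u_l\|_{L_1(\nu_f)}\le\ep\qquad(k,l\in H).
\end{equation}

\emph{Step 2: the remaining indices.} The sets $U_k=\{u_k\ne0\}$ are clopen, and each point belongs to finitely many of them. Hence the sequences $(\nu(U_k))_k$, where $\nu\ge0$ has mass at most $M$, form a pointwise compact subset of $c_0$. Apply Lemma~\ref{L:off} and pass to a subsequence of $(u_k)$. Then for every nonempty $H\in\Sch$ there is $f$ satisfying \eqref{H1} and
\begin{equation}\label{H2}
\nu_f(O_H)<\ep,\qquad\text{where }O_H=\bigcup\{U_j:j\le\max H,\ j\notin H\}.
\end{equation}

\emph{Step 3: the sequence $\z$.} Let $\sigma(T)$ be the sign of the first nonzero term of $(u_k(T))_k$, or $1$ if there is none. Put $z_k(T)=u_k(T)$ if $\sigma(T)u_k(T)>0$, and $z_k(T)=0$ otherwise. Clearly $z_kz_l\ge0$.

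Let $(p_k)$ witness that $(u_k)\in\C$. The value $z_k(T)$ is obtained from $a=u_k(T)$ by one of the contractions $a$, $\max(a,0)$, $\min(a,0)$, and the choice depends only on $T\cap[1,p_{k-1}]$. It follows that $\var(z_k)\le\var(u_k)\le L$ and that $\z\in\C$, with the same $(p_k)$.

Let $H\in\Sch$, $h=\min H$ and $k\in H$. Outside $O_H$ we have $\sigma u_h\ge0$. Therefore
\begin{equation}\label{H3}
|z_k(T)-u_k(T)|\le|u_h(T)-u_k(T)|\qquad(T\notin O_H).
\end{equation}
For the functional $f$ from Step 2, formulas \eqref{meas}--\eqref{H3} give $|f(z_k-u_k)|\le\ep+\ep+2\ep$. So $f(z_k)>d$ for all $k\in H$, and any good subsequence of $\z$ satisfies (i).

\emph{Step 4: the sequence $\y$.} Let $\chi_k$ be the indicator of the set where $u_{2j}=0$ for all $j<k$, and put
$$y_k=\chi_kz_{2k-1}-z_{2k}.$$
Since $z_{2k-1}z_{2k}\ge0$, we have $\|y_k\|_\infty\le1$. Since $\chi_k$ depends only on $T\cap[1,p_{2k-2}]$, we have $\var(y_k)\le2L$ and $\y\in\C$. Given $T$, let $k_0\le\infty$ be the first $k$ with $u_{2k}(T)\ne0$. Then $\sigma(T)y_k(T)$ is nonnegative for $k<k_0$ and nonpositive for $k>k_0$. So there is at most one change of sign.

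Let $F<G$ be nonempty sets with $F\cup G\in\Sch$. Take the functional $f$ from Step 2 for
$$H=\{2k-1:k\in F\}\cup\{2k:k\in G\}\in\Sch .$$
Outside $O_H$ we have $y_k=z_{2k-1}$ for $k\in F$ and $y_k=-z_{2k}$ for $k\in G$. By \eqref{meas}--\eqref{H3}, the numbers $|f(y_k-u_{2k-1})|$ for $k\in F$ and $|f(y_k+u_{2k})|$ for $k\in G$ are at most $\ep+2\ep+3\ep$. Hence $f(y_k)>d$ on $F$ and $f(y_k)<-d$ on $G$. Any good subsequence of $\y$ satisfies (ii).
\end{proof}

\begin{lemma}\label{L:ratio}
For every equivalent norm on $X_\theta$, $0<\theta\le1$, we have
$$\sup_A\frac{\wus(A)}{\sm(A)}\ge2^\theta,\qquad\sup_A\frac{\wbs(A)}{2\sm(A)}\ge2^{2\theta-1},$$
where $A$ runs through bounded sets with $\sm(A)>0$.
\end{lemma}

\begin{proof}
Let $c$ be the least constant such that $w(\x)\le c\var(\x)^{1-\theta}$ for all good $\x\in\C$. It is finite by \eqref{interp}. It is positive, as the indicators of the sets $\{T:k\in T\}$ show. Given $\gamma\in(0,1)$, choose a good $\x\in\C$ with $L=\var(\x)>0$ and $w(\x)>d:=\gamma cL^{1-\theta}$. Let $\y,\z$ be given by Lemma~\ref{L:signs}.

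The sequence $(z_{2k}-z_{2k+1})$ belongs to $\C$. Applying the definition of $c$ to a good subsequence of it, we get $2s(\z)\le c(2L)^{1-\theta}$. Hence $w(\z)\ge d\ge\gamma2^\theta s(\z)$.

Next fix $n$ and put
$$v_k=\frac1{n+1}\sum_{i=1}^{2n}(-1)^iy_{2nk+i}.$$
At any point of $\Sch$ at most $n+1$ summands are positive and at most $n+1$ are negative, because $\y$ changes sign at most once there. So $(v_k)\in\C$ and $\var(v_k)\le4L$. As before,
$$\frac{2n}{n+1}s(\y)\le c(4L)^{1-\theta}.$$
Letting $n\to\infty$, we get $b(\y)\ge d\ge\gamma2^{2\theta-1}s(\y)$. Now apply Lemma~\ref{L:good} to the sets of terms of $\z$ and $\y$. The denominators are positive by \eqref{BKS}.
\end{proof}

The first of these estimates is exact.

\begin{lemma}\label{L:exact}
In the original norm of $X_\theta$, $0<\theta<1$, every bounded set satisfies $\wus(A)\le2^\theta\sm(A)$.
\end{lemma}

\begin{proof}
Let $\x$ be a good sequence. We may assume that it is good also for each $\|\cdot\|_m$. Let $s_m,w_m$ be the corresponding quantities. Clearly $s(\x)^2\ge\sum_ms_m^2$, while \eqref{w} and Lemma~\ref{L:split} give $w(\x)^2\le\sum_mw_m^2$. So it suffices to prove that $s_{m+1}\ge2^{-\theta}w_m$.

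The dual unit ball of $\|\cdot\|_m$ is
$$D_m=\Big\{f\in E^*:\|f\|\le2^{(1-\theta)m},\ \sup_i\|f|_{E_i}\|\le2^{-\theta m}\Big\}.$$
Fix $0<c<w_m$, $\eta>0$, signs $\ep_1,\dots,\ep_n$ and a free ultrafilter $\U$. After discarding finitely many indices, \eqref{HB} gives for each $n$-element set $G$ a functional $f_G\in D_m$ with $f_G(x_k)\ge c$ for $k\in G$. For smaller sets define recursively $f_G=w^*\text{-}\lim_{k\to\U}f_{G\cup\{k\}}$. These functionals have the same properties.

We choose $k_1<\dots<k_n$, with $k_1$ as large as we wish. Write
$$G_j^\pm=\{k_l:l\le j,\ \ep_l=\pm1\},\qquad h_j=f_{G_j^+}-f_{G_j^-}.$$
The requirement is that
\begin{equation}\label{ind}
\sup_i\|h_j|_{E_i}\|<2^{-\theta m}+\eta,\qquad\ep_lh_j(x_{k_l})>c-\eta\quad(l\le j).
\end{equation}
It holds for $h_0=0$. Assume it for some $j<n$, and let, say, $\ep_{j+1}=1$. The functionals $g_k=f_{G_j^+\cup\{k\}}-f_{G_j^-}$ converge weak$^*$ to $h_j$ along $\U$. By \eqref{shr} applied to $f_{G_j^-}$, we have $\|g_k|_{E_i}\|\le2^{-\theta m}+\eta/2$ for all $i$ outside a finite set which does not depend on $k$. On the remaining spaces $E_i$ the convergence is in norm. Moreover, $g_k(x_k)\ge c-f_{G_j^-}(x_k)\to c$. So a suitable $k=k_{j+1}$ exists.

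By \eqref{ind}, $2^{-\theta}h_n\in(1+2^{\theta m}\eta)D_{m+1}$. Evaluate this functional on combinations of $x_{k_1},\dots,x_{k_n}$ whose coefficients have the signs $\ep_1,\dots,\ep_n$. Letting $k_1\to\infty$ and $\eta\to0$, we get $s_{m+1}\ge2^{-\theta}c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sets}(c) and (d)]
Let $X$ be either the $\ell_2$-sum of the spaces $X_{1-1/j}$, $j\ge2$, or a space containing $C[0,\omega^\omega]$, and thus $X_1$. Take any equivalent norm. By the second estimate of Lemma~\ref{L:ratio} and by \eqref{BKS}, $(1,2,2)\in\overline\R$.

The usual blocking argument of James gives $(1,1,1)\in\overline\R$. Indeed, take a good $\x$ with $s(\x)>0$ and $a=(a_1,\dots,a_n)$ with $\|a\|_1=1$ and $N(a)<s(\x)+\ep$. A good subsequence of $(\sum_ia_ix_{kn+i})_k$ has $s\ge s(\x)$ and $w\le s(\x)+\ep$. Now (c) follows from \eqref{gen}.

For $t=2$, part (d) follows from (c). For $t=2^\theta\in(1,2)$, take $X_\theta$ and use Lemmas~\ref{L:ratio} and~\ref{L:exact}. For $t=1$, take the Baernstein space \cite{Ba}. It is reflexive, fails the Banach-Saks property and has a $1$-unconditional basis. For its good sequences $N$ is therefore invariant under changes of signs, so $s=w$.
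\end{proof}

\section{Values on the unit ball}\label{S:ball}

Let $\B(X)$ be the set of the numbers $\bs(B_{(X,|\cdot|)})$, computed in the norm $|\cdot|$, where $|\cdot|$ runs through all equivalent norms on $X$.

\begin{thm}\label{T:ball}\
\begin{enumerate}
\item[(a)] For every Banach space $X$, the set $\B(X)$ is one of
$$\{0\},\qquad[t,2]\ \ (1\le t\le2),\qquad(t,2]\ \ (1\le t<2).$$
\item[(b)] If $X^*$ is separable, then
$$\B(X)=\begin{cases}\{0\}&\text{if $X$ has the Banach-Saks property},\\
\{2\}&\text{if $X$ fails the weak Banach-Saks property},\\
[1,2]&\text{otherwise}.\end{cases}$$
\item[(c)] Each set listed in {\rm(a)} equals $\B(X)$ for some separable space $X$ which has the weak Banach-Saks property and does not contain $\ell_1$.
\end{enumerate}
\end{thm}

Thus the sufficient conditions for $\B(X)=\{2\}$ found in \cite{BKS} are necessary when the dual is separable, but not for separable spaces in general.

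If $z\in X^{**}$ is the weak$^*$ limit of a sequence from $X$, put
$$\osc(z)=\inf\{\ca(u_n):u_n\in X,\ u_n\to z\text{ weak}^*\}.$$
This is a seminorm vanishing on $X$. We have $\osc(z)\le2\|z\|$, since the $u_n$ can be chosen with $\|u_n\|\le\|z\|$, see \cite{OR}. The value $\osc(z)$ does not change if $X$ is enlarged. Indeed, by Mazur's theorem two sequences with the same weak$^*$ limit have convex blocks whose differences tend to zero in norm, and passing to convex blocks does not increase $\ca$.

\begin{lemma}\label{L:osc}\
\begin{enumerate}
\item[(i)] If $z$ is the weak$^*$ limit of a sequence from $B_X$ and $f_k\to f$ weak$^*$ in $B_{X^*}$, then $\bs(B_X)\ge\limsup_k|z(f_k-f)|$.
\item[(ii)] If $X$ has the weak Banach-Saks property and does not contain $\ell_1$, then $\bs(B_X)\le\sup\osc(z)$, the supremum being taken over all $z$ as in {\rm(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
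(i) The Ces\`aro means $y_n$ of any subsequence of the given sequence converge weak$^*$ to $z$. So $\ca(y_n)\ge\limsup_n\|z-y_n\|$. Further, $\|z-y_n\|\ge\limsup_k|z(f_k)-f(y_n)|$ and $f(y_n)\to z(f)$.

(ii) By Rosenthal's theorem we need only consider sequences $(x_n)$ in $B_X$ with a weak$^*$ limit $z$. If also $u_n\to z$, then $(x_n-u_n)$ has a Ces\`aro convergent subsequence. Along it, $\cca(x_{n_k})=\cca(u_{n_k})\le\ca(u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ball}(a) and (b)]
For reflexive spaces, and for spaces without the weak Banach-Saks property, both statements follow from \cite[Theorem 5.1]{BKS}. Let $X$ be nonreflexive. Then $\B(X)\subset[1,2]$ by \cite[Theorem 5.2]{BKS}. If $|\cdot|\le|\cdot|'\le C|\cdot|$, the corresponding values differ by a factor of at most $C$. So the value varies continuously along a segment of norms, and $\B(X)$ is an interval.

By James' theorem \cite{J} there are $x_n\in B_X$ and a bounded sequence $(f_k)$ in $X^*$ with $f_k(x_n)=1$ for $k\le n$ and $f_k(x_n)=0$ for $k>n$. The $x_n$ lie in the unit ball of the norm
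$$|x|=\max\Big\{\|x\|,\ \sup_k|2f_k(x)-f_1(x)|\Big\}.$$
The Ces\`aro means $y_n$ of any subsequence satisfy $|y_l-y_n|\ge2-2n/l$ for $l>n$. Thus $2\in\B(X)$, which proves (a).

Now let $X^*$ be separable and let $X$ have the weak Banach-Saks property. We use Zippin's theorem \cite{Z}, a device familiar from the study of $\|I-\pi\|$, cf.\ \cite{FS,GKS}. It says that $X$ embeds into a space with a shrinking basis. Renorm that space so that the basis is bimonotone. For $z$ in its bidual, the partial sums $P_n^{**}z$ converge weak$^*$ to $z$, and $\|P_l^{**}z-P_n^{**}z\|\le\|z\|$. Hence $\osc(z)\le\|z\|$, and $1\in\B(X)$ by Lemma~\ref{L:osc}(ii).
\end{proof}

We turn to the construction for (c). Let $H$ be a nonzero finite-dimensional space whose unit ball is a polytope. Let $S$ be an operator on $H$ with $\|S\|<1$. Put $S^0=I$, $S^\infty=0$ and
$$\lambda=\sup_{j\ge1}\|I-S^j\|\ge1 .$$
Then $\|S^i-S^j\|\le\lambda$ for $0\le i,j\le\infty$.

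Let $\Omega=\{0,1\}^\en$. From now on $E$ denotes the space $C_0(\Omega\times\en,H)$. For a finite or infinite binary sequence $\sigma$ of length $|\sigma|$ and for $\beta\in\Omega$, let $d(\sigma,\beta)$ be the number of places $i\le|\sigma|$ with $\sigma_i\ne\beta_i$. For $v\in H$ define
$$g_{\sigma,v}(\beta,p)=\begin{cases}S^{d(\sigma,\beta)}v,&p\le|\sigma|,\\0,&p>|\sigma|.\end{cases}$$
Let $W_0\subset E$ consist of the functions
$$g_{\sigma,v}\qquad\text{and}\qquad\lambda^{-1}(g_{\sigma,v}-g_{\sigma|n,v}),$$
where $\sigma$ is finite, $n\le|\sigma|$ and $v$ is a vertex of $B_H$. Its convex hull $W$ is bounded and symmetric.

We apply the construction of \cite{DFJP}. For $m\ge1$ let $\|\cdot\|_m$ now be the gauge of $2^mW+2^{-m}B_E$. Let $X_S$ be the space of those $x\in E$ for which $\|x\|=(\sum_m\|x\|_m^2)^{1/2}$ is finite. It is isometric to the diagonal of the $\ell_2$-sum of the spaces $(E,\|\cdot\|_m)$. So it is separable, and $W\subset B_{X_S}$.

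\begin{lemma}\label{L:nosm}
No sequence in $X_S$, or in a countable $\ell_2$-sum of such spaces, generates an $\ell_1$-spreading model. Hence these spaces have the weak Banach-Saks property and do not contain $\ell_1$.
\end{lemma}

\begin{proof}
For a bounded set $A\subset E$ let
$$r_n(A)=\sup_{a_1,\dots,a_n\in A}\mathbb E\Big\|\frac1n\sum_{i=1}^n\ep_ia_i\Big\|_\infty,$$
where the $\ep_i$ are independent uniform random signs. We first show that $r_n(W)\to0$, by a counting argument of Vapnik-Chervonenkis type. By convexity it suffices to consider $a_i=g_{\sigma_i,v_i}$ with $v_i\in B_H$.

Fix $j$ and replace $a_i(\beta,p)$ by $0$ wherever $d(\sigma_i,\beta)>j$. The error is at most $\|S\|^{j+1}$. We count the $n$-tuples of values of the modified functions. Given $\beta$, let $\sigma$ be a longest $\sigma_i$ with $d(\sigma_i,\beta)\le j$. If there is none, the tuple is zero. Otherwise, only those $\sigma_i$ can contribute which are not longer than $\sigma$ and differ from it in at most $2j$ places. Altogether there are at most $2jn$ such places. Make each of them a separate class, and classify the other places up to $|\sigma|$ by their position among the lengths $|\sigma_i|$. The relevant numbers $d(\sigma_i,\beta)$ are determined by the classes of the at most $j$ places where $\beta$ differs from $\sigma$. Allowing for the position of $p$, we get at most
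$$1+n(n+1)(2jn+n+1)^j$$
tuples.

For a finite set $T\subset[-1,1]^n$ we have the standard bound
$$\mathbb E\max_{t\in T}\Big|\sum_i\ep_it_i\Big|\le\sqrt{2n\log(2\#T)}.$$
Apply it after composing with each vertex of $B_{H^*}$. Letting $n\to\infty$ and then $j\to\infty$, we get $r_n(W)\to0$. Since $B_{X_S}\subset2(2^mW+2^{-m}B_E)$ for every $m$, also $r_n(B_{X_S})\to0$.

Each space in the statement is a subspace of an $\ell_2$-sum of renormed spaces of the form $E$. Given a bounded sequence in it, pass to the subsequence from Lemma~\ref{L:split}. The estimate just proved handles each of the finitely many coordinates in $J$. Hence $\mathbb E\|\frac1n\sum_{k=n+1}^{2n}\ep_kx_k\|\to0$, which excludes an $\ell_1$-spreading model.
\end{proof}

Since $X_S$ is separable and does not contain $\ell_1$, the Odell-Rosenthal theorem \cite{OR} applies. In any equivalent norm, each $z$ in the bidual unit ball is the weak$^*$ limit of a sequence from the unit ball. Let $\hat z$ denote the pointwise limit of such a sequence on $\Omega\times\en$.

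Let $Z$ be the uniformly closed linear span of the functions $g_{\alpha,v}$ with $\alpha\in\Omega$ and $v\in H$. Its elements do not depend on $p$, and we write $\zeta(\beta)$ for $\zeta(\beta,p)$. Letting $p\to\infty$, we see that
\begin{equation}\label{proj}
\|\zeta\|_\infty\le\|x+\zeta\|_\infty\qquad(x\in E,\ \zeta\in Z).
\end{equation}
In particular, $E+Z$ is uniformly closed.

\begin{lemma}\label{L:upper}
If $z\in B_{X_S^{**}}$, then $\hat z\in E+Z$ and $\osc(z)\le\lambda$. Consequently, $\bs(B_{X_S})\le\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: the pointwise closure of $W$.} Consider a net of finite sequences $\sigma$ such that $|\sigma|\to\infty$, $\sigma\to\alpha\in\Omega$ coordinatewise, and $d(\sigma,\alpha)\to j\le\infty$. Then $d(\sigma,\beta)\to j+d(\alpha,\beta)$ for every $\beta$. So $g_{\sigma,v}\to g_{\alpha,S^jv}$ pointwise.

Let $L$ be the pointwise closure of $W_0$, a compact set. By passing to subnets and using $\|S^i-S^j\|\le\lambda$, we see that every point of $L$ has the form $x+g_{\alpha,v}$, where $\alpha\in\Omega$ and $(x,v)$ belongs to a fixed countable subset of $E\times B_H$. For fixed $(x,v)$ these functions form a discrete space, because $\|g_{\alpha',v}(\alpha)\|\le\|S\|\|v\|$ for $\alpha'\ne\alpha$. A discrete subspace is Borel and its compact subsets are finite. So every Radon probability on $L$ is carried by a countable set. Taking barycenters, we find that every function in the pointwise closure of $W$ has the form
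\begin{equation}\label{Wbar}
x+\sum_ig_{\alpha_i,v_i},\qquad x\in E,\quad\alpha_i\in\Omega,\quad\sum_i\|v_i\|\le1 .
\end{equation}

\emph{Step 2: reduction.} Let $x_n\in B_{X_S}$ converge weak$^*$ to $z$. We may assume that $\|x_n\|_m\to a_m$ for each $m$. Then $\sum a_m^2\le1$. For $a>a_m$, pointwise compactness gives
$$\hat z=a(2^mu+2^{-m}h),$$
where $u$ is of the form \eqref{Wbar} and $\|h\|_\infty\le1$. Since $m$ is arbitrary, $\hat z\in E+Z$. Then also $h\in E+Z$.

Identify weak$^*$ limits of sequences from $E$ with their pointwise limits, and let $\osc_m$ refer to $(E,\|\cdot\|_m)$. We claim that
\begin{equation}\label{claim}
\osc_m(2^mu+2^{-m}h)\le\lambda .
\end{equation}
Granting this, $\osc_m(\hat z)\le\lambda a_m$. Compute $\osc(z)$ in the whole $\ell_2$-sum, separating the first $M$ coordinates from the others. This gives
$$\osc(z)\le\lambda\Big(\sum_{m\le M}a_m^2\Big)^{1/2}+2\Big(\sum_{m>M}a_m^2\Big)^{1/2}$$
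for every $M$. Hence $\osc(z)\le\lambda$, and the last assertion follows from Lemmas~\ref{L:osc}(ii) and~\ref{L:nosm}.

\emph{Step 3: proof of \eqref{claim}.} The seminorm $\osc_m$ vanishes on $E$ and is continuous for the supremum norm. In view of \eqref{proj} we may thus assume that $u$ and $h$ are finite sums of functions $g_{\alpha,v}$, that the norms of the vectors $v$ occurring in $u$ have sum at most $1$, and that $\|h\|_\infty<1$. Define $u_n,h_n\in E$ by replacing each $\alpha$ by $\alpha|n$. These bounded sequences converge pointwise to $u$ and $h$, and $u_l-u_n\in\lambda W$. It remains to check that $\|h_l-h_n\|_\infty\le\lambda$ for $l>n$ and $n$ large.

Group the terms of $h$, putting $\alpha$ and $\alpha'$ together if $d(\alpha,\alpha')<\infty$. For members of different groups,
$$d(\alpha|n,\beta)+d(\alpha'|n,\beta)\ge d(\alpha|n,\alpha')\to\infty .$$
So at each point all groups but one contribute $o(1)$ to $h_n$ and $h_l$, uniformly in the point and in $l>n$.

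Consider one group, whose members agree with $\alpha$ after the place $q$. Given $\beta$, let $\beta'$ agree with $\beta$ up to $q$ and with $\alpha$ afterwards. The other groups contribute nothing to $h(\beta')$. Hence, for $n\ge q$, this group contributes $S^jh(\beta')$ to $h_n(\beta,p)$. Here $j$ is the number of places in $(q,n]$ where $\beta$ and $\alpha$ differ if $p\le n$, and $j=\infty$ if $p>n$. Its contribution to $h_l-h_n$ therefore has norm at most $\lambda\|h\|_\infty<\lambda$.
\end{proof}

The Baire category theorem shows that no renorming can hide the operator $I-S$.

\begin{lemma}\label{L:lower}
If $\kappa\in\B(X_S)$, then there is a norm on $H$ for which $\|I-S\|\le\kappa$.
\end{lemma}

\begin{proof}
Work in an equivalent norm $|\cdot|$ giving the value $\kappa$. For $\beta\in\Omega$ and $\xi\in H^*$ let $f_{\beta,\xi}(x)=\xi(x(\beta,1))$. This functional depends weak$^*$ continuously on $\beta$. Let $\Omega_0$ be the set of eventually zero sequences. Let $Y\subset X_S^*$ be the closed linear span of all $f_{\beta,\xi}$ with $\beta\in\Omega_0$. Then $Y$ is separable.

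Let $R_k$ change the $k$th digit of an element of $\Omega$. We have
\begin{equation}\label{flip}
\zeta(R_k\beta)\to S\zeta(\beta)\qquad(\zeta\in Z,\ \beta\in\Omega),
\end{equation}
since for $\zeta=g_{\alpha,v}$ the two sides are eventually equal. Let $z\in Y^\perp$ and write $\hat z=x+\zeta$ by Lemma~\ref{L:upper}. For $\beta\in\Omega_0$ the function $\hat z(\cdot,1)$ vanishes at $\beta$ and at all $R_k\beta$. So
$$x(\beta,1)+\zeta(\beta)=0=x(\beta,1)+S\zeta(\beta).$$
As $I-S$ is invertible, $x(\cdot,1)$ vanishes on $\Omega_0$, hence on $\Omega$. By \eqref{flip} we conclude that
\begin{equation}\label{jump}
z(f_{\beta,\xi}-f_{R_k\beta,\xi})\to z(f_{\beta,(I-S)^*\xi})\qquad(z\in Y^\perp,\ \beta\in\Omega,\ \xi\in H^*).
\end{equation}

Consider the closed sets
$$C(\xi,y,r)=\{\beta\in\Omega:|f_{\beta,\xi}-y|\le r\},$$
where $\xi$ and $y$ run through fixed countable dense subsets of $H^*$ and $Y$, and $r>0$ is rational. By the Baire theorem there is $\beta\notin\Omega_0$ which lies on the boundary of none of them. Put $\rho(\xi)=\operatorname{dist}(f_{\beta,\xi},Y)$. This is a norm on $H^*$. Indeed, a weak$^*$ cluster point of $(g_{\beta|n,v})_n$ annihilates $Y$ and has the value $\xi(v)$ at $f_{\beta,\xi}$.

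Let $\xi$ belong to the dense set and let $r>\rho(\xi)$ be rational. Then $\beta\in C(\xi,y,r)$ for some $y$, and $\beta$ is an interior point of this set. So the functionals $(f_{R_k\beta,\xi}-y)/r$ eventually belong to the dual unit ball. They converge weak$^*$ to $(f_{\beta,\xi}-y)/r$. Lemma~\ref{L:osc}(i) and \eqref{jump} give
$$|z(f_{\beta,(I-S)^*\xi})|\le\kappa r\qquad(z\in Y^\perp,\ |z|\le1).$$
By the Hahn-Banach theorem, $\rho((I-S)^*\xi)\le\kappa\rho(\xi)$. By continuity this holds for all $\xi\in H^*$. The norm dual to $\rho$ is the required one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ball}(c)]
The set $\{0\}$ is $\B(\ell_2)$. The spaces used below have the required properties by Lemma~\ref{L:nosm}. Let $t=1+\tau$ with $0\le\tau<1$.

Take $H=\er$ and $S=-\tau$. Then $\lambda=t$. By Lemmas~\ref{L:upper} and~\ref{L:lower}, $\min\B(X_S)=t$. So $\B(X_S)=[t,2]$ by (a). The $\ell_2$-sum of these spaces over a sequence $\tau\to1$ has $\B(X)=\{2\}$, as one sees by restricting a norm to the summands.

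Finally, take $H=\er^2$ and
$$S(v_1,v_2)=(-\tau v_1+v_2,\,-\tau v_2).$$
Equip $H$ with the norm $\max\{\delta|v_1|,|v_2|\}$, where $0<\delta<1-\tau$. Then $\|S\|<1$ and $\lambda\le t+\delta\sup_{j\ge1}j\tau^{j-1}$. Changing $\delta$ changes $W$ and $B_E$ only within constant factors, so it yields an equivalent norm on the same space $X_S$. Hence $\inf\B(X_S)\le t$ by Lemma~\ref{L:upper}. On the other hand, $I-S$ is a nontrivial Jordan block with eigenvalue $t$, so the powers of $t^{-1}(I-S)$ are unbounded. By Lemma~\ref{L:lower}, every element of $\B(X_S)$ exceeds $t$. Thus $\B(X_S)=(t,2]$.
\end{proof}

\section{Final remarks and open problems}\label{S:final}

Theorem~\ref{T:sets}(b) fails for nonseparable spaces. Partington \cite{P} proved that the space of bounded countably supported functions on $\omega_1$, under any equivalent norm, contains an isometric copy of itself with the supremum norm. It therefore contains every separable space isometrically. By Theorem~\ref{T:sets}(a), $\R=\Delta$ for all equivalent norms on this space.

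The estimate in Lemma~\ref{L:osc}(i) also holds with $\|I-\pi\|$ in place of $\bs(B_X)$, since $\pi$ maps every weak$^*$ cluster point of $(f_k)$ in $X^{***}$ to $f$. Hence so does Lemma~\ref{L:lower}. In particular, there is a separable space not containing $\ell_1$ for which $\|I-\pi\|=2$ in every equivalent norm.

Theorem~\ref{T:sets} shows that the possibility of achieving both equalities from \cite{BKS} by renorming is a nontrivial isomorphic property. Subspaces of spaces with an unconditional basis have it, by the argument used for the Baernstein space. The spaces $X_\theta$ do not. We have no intrinsic description of this property.

\begin{question}
Which separable Banach spaces admit an equivalent norm such that $\sm(A)=\wus(A)$ for every bounded set $A$?
\end{question}

\end{document}
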